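\documentclass[12pt]{article}
\title{A short proof of PT-symmetry breaking for homogeneous potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\Rea{\mathrm{Re}\,}
\begin{document}
\maketitle
\begin{abstract}
Eremenko and Gabrielov showed, for $M=1$ and $M=2$, that the PT-symmetric
problem with potential $x^{2M}(ix)^\varepsilon$ keeps only finitely many
real eigenvalues when $\varepsilon$ becomes negative and non-integer, and they
determined the directions in which the other eigenvalues go to infinity.
We derive these results from one resolvent estimate for a
self-adjoint operator on a ray. The proof is the same for all $M\geq 1$
and all non-integer $\varepsilon\in(-M-1,0)$.

MSC: 81Q05, 34B20, 34M60.

Keywords: PT-symmetry, Schr\"odinger operators, Weyl function,
meromorphic functions.
\end{abstract}

\noindent
{\bf 1. Introduction.}
\vspace{.1in}

The theory of PT-symmetric oscillators grew out of the conjecture of Bessis
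and Zinn-Justin that the potential $ix^3$ has real spectrum.
Bender, Boettcher and Meisinger \cite{BB}, \cite{BBM} placed this potential in the
family
\begin{equation}\label{bb}
-w''+x^{2M}(ix)^\varepsilon w=Ew,
\end{equation}
where $M\geq1$ is an integer, called the {\em level}, and $\varepsilon$
is real. The power has its principal value, and solutions are analytic in
the plane cut along the positive imaginary ray. Put
$$m=2M+\varepsilon,\qquad \alpha=\pi\frac{M+1}{m+2}.$$
A number $E$ is an eigenvalue if (\ref{bb}) has a non-trivial solution with
\begin{equation}\label{bc}
w(x)\to0,\quad x\to\infty,\quad \arg x=-\frac{\pi}{2}\pm\alpha.
\end{equation}
These two rays bisect Stokes sectors, and they lie in the cut plane
exactly when $\varepsilon>-M-1$.

The computations in \cite{BB}, \cite{BBM} indicated that the spectrum is real
for $\varepsilon\geq0$, and that only finitely many real eigenvalues survive
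when $\varepsilon$ is negative and not an integer.
Reality was established by Dorey, Dunning and Tateo \cite{DDT} at level $1$, and
by Shin \cite{Shin} at all levels for integer $m$.
An approximation scheme for the merging of eigenvalues at level $1$ was
developed in \cite{DMT}. The loss of reality was proved by Eremenko and
Gabrielov \cite{EG} for $M=1$, $-1<\varepsilon<0$, and for
$M=2$, $-3<\varepsilon<0$, $\varepsilon\neq-1,-2$.
They expected the same behavior at the higher levels, and pointed out that
their method needs $m>1$.

We give a short proof of their theorems, in the following more general form.
\vspace{.1in}

\noindent
{\bf Theorem 1.} {\em Let $M\geq1$, and let $\varepsilon\in(-M-1,0)$ be
non-integer. The eigenvalues of (\ref{bb}), (\ref{bc}) form an infinite
sequence tending to $\infty$, and the limit points of their arguments are
exactly $\theta$ and $-\theta$, where
$$\theta=\pi\frac{2M-m}{2+m}\in(0,\pi).$$
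In particular, only finitely many eigenvalues are real.}
\vspace{.1in}

\noindent
{\bf Theorem 2.} {\em For $M\geq1$ and $\varepsilon\in(-1,0)$, the same conclusions
hold with the boundary condition $w(x)\to0$, $x\to\pm\infty$, on the real line.}
\vspace{.1in}

Theorem 1 with $M=2$ is \cite[Thm.~2]{EG}, and Theorem 2 with $M=1$ is
\cite[Thm.~1]{EG}. The cases $M\geq3$ appear to be new, as does the case $M=1$,
$-2<\varepsilon<-1$, which was explored numerically in \cite{Bn}.

The proof in \cite{EG} works with the spectral determinant of a self-adjoint
problem on a ray. It extends Sibuya's theory \cite{Sibuya} to non-integer $m$,
and expands this determinant up to the first non-integer power by means of
iterated integrals. Then, for each level separately, it compares indicators
and shows that certain superfluous zeros cancel.

We use the Weyl function $W$ of the same self-adjoint problem instead.
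The exponential factors and the intermediate terms of the
expansion are absent from $W$: the decisive term comes immediately after
the leading one, and a single integration by parts finds it (Theorem 3).
The eigenvalues are the zeros of a difference of two rotated copies of $W$,
and there are no superfluous zeros.
No WKB approximation is needed. Apart from elementary facts about linear
equations, we rely only on textbook Sturm--Liouville theory, the notion of order
of a meromorphic function, and the Phragm\'en--Lindel\"of theorem.

The separate ingredients have a history. The problem was split into two
half-line problems joined at the origin by Mostafazadeh \cite{Mo} and by Leben
and Trunk \cite{LT}. Ramond \cite{Ra} recently used rotated Weyl functions to study
the real spectrum for odd integer $m$.
That the first correction to a Weyl function is the Laplace transform of
the potential is due to Atkinson \cite{At}, see also \cite{GS}; Theorem 3 is a
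version of this with an explicit remainder.
Producing eigenvalues by the Phragm\'en--Lindel\"of theorem is a device familiar from
completeness theorems of Keldysh type. The idea that a term with non-integer exponent
prevents cancellation near the positive ray is taken from \cite{EG}.
\vspace{.2in}

\noindent
{\bf 2. The self-adjoint problem and its Weyl function.}
\vspace{.1in}

Let $m>0$, and consider
\begin{equation}\label{ray}
y''=(t^m+\lambda)y,\quad t\geq0.
\end{equation}
Let $H$ be the operator $-d^2/dt^2+t^m$ in $L^2(0,\infty)$ with the boundary
condition $y(0)=0$. The following facts hold for every continuous non-negative
potential tending to $+\infty$, see \cite[Ch.~II, V]{T}.
The operator $H$ is self-adjoint, its spectrum consists of eigenvalues
$0<\mu_1<\mu_2<\ldots\to\infty$, and the $n$-th eigenfunction has $n-1$ positive zeros.
For each complex $\lambda$, equation (\ref{ray}) has a non-trivial solution $y\in L^2$, unique
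up to a factor. The {\em Weyl function}
$$W(\lambda)=-y'(0)/y(0)$$
is meromorphic in the plane and real on the real line. Its poles are
the points $-\mu_n$, and they are simple.

A solution of (\ref{ray}) belongs to $L^2$ if and only if it tends to $0$.
Indeed, $U=|y|^2$ satisfies
$$U''=2|y'|^2+2(t^m+\Rea\lambda)U\geq U$$
for large $t$, so it is eventually convex. Either $U\to\infty$, or $U'\leq0$
for large $t$. In the second case $\int^\infty U\leq\int^\infty U''<\infty$,
and $U\to0$.
\vspace{.1in}

\noindent
{\bf Theorem 3.} {\em For all $k$ with $\Rea k>0$,
\begin{equation}\label{main}
\left|W(k^2)-k-\frac{\Gamma(m+1)}{(2k)^{m+1}}\right|
\leq\frac{\Gamma(2m+1)}{2^{2m+1}(\Rea k)^{2m+3}}.
\end{equation}}

{\em Proof.} For $s\geq0$ we have
$|s+k^2|=|k+i\sqrt s|\,|k-i\sqrt s|\geq(\Rea k)^2$. Since $H$ is self-adjoint and
positive, $\|(H+k^2)^{-1}\|\leq(\Rea k)^{-2}$. Put
$$g(t)=t^me^{-kt},\qquad u=(H+k^2)^{-1}g,\qquad y=e^{-kt}-u.$$
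Then $y$ is an $L^2$ solution of (\ref{ray}) with $\lambda=k^2$, and $y(0)=1$.
Hence $W(k^2)=-y'(0)$. As $y$ is bounded, (\ref{ray}) gives $y'=O(t^{m+1})$.
So integration of the identity $\left((y'+ky)e^{-kt}\right)'=gy$ over the ray yields
$$W(k^2)-k=\int_0^\infty gy\,dt=\frac{\Gamma(m+1)}{(2k)^{m+1}}-\int_0^\infty gu\,dt.$$
The last integral is at most $\|g\|_2^2(\Rea k)^{-2}$ in absolute value, and
$\|g\|_2^2=\Gamma(2m+1)(2\Rea k)^{-2m-1}$. This proves Theorem 3.
\vspace{.1in}

We draw two consequences. First, for every $\delta>0$,
\begin{equation}\label{as}
W(\lambda)=\lambda^{1/2}+(c+o(1))\lambda^{-(m+1)/2},\quad
\lambda\to\infty,\quad|\arg\lambda|\leq\pi-\delta,
\end{equation}
uniformly, with principal powers and $c=2^{-m-1}\Gamma(m+1)>0$.

Second, {\em $W$ has finite order}. For $r\geq1$ and $|\phi|<\pi$, (\ref{main}) gives
$|W(re^{i\phi})|\leq C\sqrt r\,(\cos(\phi/2))^{-2m-3}$, so
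$$\int_{-\pi}^\pi\log^+|W(re^{i\phi})|\,d\phi=O(\log r).$$
It remains to count the poles. The $n$-th eigenfunction of $H$ has no zeros for
$t>\mu_n^{1/m}$, where its square is convex and tends to $0$.
By Sturm's comparison theorem, its zeros are at least $\pi/\sqrt{\mu_n}$ apart.
Thus $\pi(n-1)\leq\mu_n^\rho$, where $\rho=1/2+1/m$, and the Nevanlinna
characteristic satisfies $T(r,W)=O(r^\rho)$.
\vspace{.2in}

\noindent
{\bf 3. Problem of level $M$. Proof of Theorem 1.}
\vspace{.1in}

{\em The equation for the eigenvalues.}
With $z=ix$ and $y(z)=w(x)$, equation (\ref{bb}) becomes
\begin{equation}\label{z}
y''=\left((-1)^{M+1}z^m+E\right)y,\quad|\arg z|<\pi,
\end{equation}
and (\ref{bc}) requires that $y\to0$ on the rays $\arg z=\pm\alpha$.
Our assumption on $\varepsilon$ implies $m>0$ and $\pi/2<\alpha<\pi$.
The coefficient $q$ of $y$ in (\ref{z}) is bounded near $0$, so the solutions
are given by the Volterra equation
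$$y(z)=y(0)+y'(0)z+\int_0^z(z-s)q(s)y(s)\,ds.$$
Here $y(0)$ and $y'(0)$ are arbitrary, and they are the limits of $y$ and $y'$ at $0$
along every ray. Put
$$\beta=\pi-\alpha\in(0,\pi/2),\quad\mbox{so that}\quad
\theta=\pi-2\beta,\quad(m+2)\beta=\pi(M+1+\varepsilon).$$

Since $(m+2)\alpha=(M+1)\pi$, the function $t\mapsto y(e^{\pm i\alpha}t)$
solves (\ref{ray}) with $\lambda=e^{\pm2i\alpha}E=e^{\mp2i\beta}E$.
Therefore a non-trivial solution $y$ tends to $0$ on the ray $\arg z=\pm\alpha$ if and only if
$$y'(0)/y(0)=e^{\pm i\beta}W(e^{\mp2i\beta}E),$$
the value $\infty$ being allowed. The right hand side has its poles on the ray
$\arg E=\mp\theta$. These two rays are distinct, so the two values are never
infinite together. It follows that {\em the eigenvalues are exactly the zeros of the
meromorphic function}
$$G(E)=e^{i\beta}W(e^{-2i\beta}E)-e^{-i\beta}W(e^{2i\beta}E).$$

{\em Location of the zeros.} Fix $\delta$ with $0<\delta<\min\{\theta,\pi-\theta\}$.
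In the sector $|\arg E|\leq\theta-\delta$ we have $|\arg E\pm2\beta|\leq\pi-\delta$,
so (\ref{as}) applies to both terms of $G$, with
$(e^{\pm2i\beta}E)^{1/2}=e^{\pm i\beta}E^{1/2}$.
The leading terms cancel, and the next ones give
\begin{equation}\label{in}
G(E)=\left(2ic\sin((m+2)\beta)+o(1)\right)E^{-(m+1)/2},\quad E\to\infty.
\end{equation}
Here $\sin((m+2)\beta)=\pm\sin\pi\varepsilon\neq0$, because $\varepsilon$ is not an integer.

In the sector $\theta+\delta\leq\arg E\leq2\pi-\theta-\delta$, the principal
arguments of $e^{-2i\beta}E$ and $e^{2i\beta}E$ are $\arg E-2\beta$ and
$\arg E+2\beta-2\pi$. Both lie in $[-\pi+\delta,\pi-\delta]$, so (\ref{as}) applies
again. This time the second square root has the opposite sign, and the leading terms add:
\begin{equation}\label{out}
|G(E)|=(2+o(1))|E|^{1/2},\quad E\to\infty.
\end{equation}

Thus $G\not\equiv0$, and its zeros have no finite limit point. By (\ref{in}) and
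(\ref{out}), all but finitely many of them lie in the two angles
\begin{equation}\label{angles}
|\arg E\mp\theta|<\delta.
\end{equation}
As $\delta$ is arbitrarily small, their arguments can accumulate only at $\pm\theta$.
\vspace{.1in}

{\em There are infinitely many zeros.} Otherwise $F=P/G$ is entire for some
polynomial $P\not\equiv0$. Rotations of the variable and arithmetic operations
do not increase the order \cite[Ch.~1]{H}, so $F$ has order at most $\rho$.
Take $\delta$ so small that $2\delta<\pi/\rho$.
By (\ref{in}) and (\ref{out}), $F(E)=O(|E|^N)$ with some $N$ as $E\to\infty$ outside the angles
(\ref{angles}). The Phragm\'en--Lindel\"of theorem \cite[Ch.~I]{L} says that for a function of
order at most $\rho$, such a bound passes from the sides of an angle of opening less than
$\pi/\rho$ to its interior. So the bound holds in the whole plane, $F$ is a
polynomial, and $G$ is rational. But no rational function satisfies (\ref{out}).

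Finally, $G(\overline E)=-\overline{G(E)}$, so the zeros are symmetric with respect to the
real line, and both $\theta$ and $-\theta$ are limit points of their arguments.
Theorem 1 is proved.
\vspace{.2in}

\noindent
{\bf 4. Problem on the real line. Proof of Theorem 2.}
\vspace{.1in}

We only have to turn the rays (\ref{bc}) to the real line. That a ray can be turned
inside its Stokes sector is classical, and in \cite{EG} it is part of the
setting of the problem. For completeness we prove the case that we need.
\vspace{.1in}

\noindent
{\bf Lemma.} {\em Let $0<\phi_0<\pi/(2m+4)$. If a solution of $y''=(z^m+\lambda)y$
tends to $0$ on one ray $\arg z=\phi$ with $|\phi|\leq\phi_0$, then it tends
to $0$ on all such rays.}
\vspace{.1in}

{\em Proof.} Put $\sigma=1+m/2$, and define $a>0$ by $a^2\sigma^2=\cos((m+2)\phi_0)$.
Let $v(t)=y(te^{i\phi})\to0$. Then $v''=(e^{i(m+2)\phi}t^m+e^{2i\phi}\lambda)v$,
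so for large $t$ the functions $U=|v|^2$ and $h=\exp(-at^\sigma)$ satisfy
$$U''\geq a^2\sigma^2t^mU,\qquad h''\leq a^2\sigma^2t^mh.$$
Both tend to $0$, and $U-Ch$ cannot have a positive local maximum at a large $t$.
Hence $U=O(h)$. The equation now bounds $v''$, and by integration
$|v|+|v'|=O(\exp(-at^\sigma/3))$.

On a large circle $|z|=t$, the vector $(y,t^{-m/2}y')$, as a function of $\arg z$,
solves a linear system whose matrix has norm at most $2t^\sigma$.
By Gronwall's inequality,
$$y(te^{i\psi})=O\left(\exp\left((2|\psi-\phi|-a/3)t^\sigma\right)\right),$$
which tends to $0$ when $|\psi-\phi|<a/6$. Since $a$ does not depend on $\phi$,
finitely many such steps reach every ray of the sector. This proves the Lemma.
\vspace{.1in}

Let $y$ solve (\ref{z}). The function $\zeta\mapsto y(e^{\pm i\alpha}\zeta)$ solves the
equation of the Lemma with $\lambda=e^{\pm2i\alpha}E$. The rays
$\arg z=\pm\alpha$ and $\arg z=\pm\pi/2$ correspond to $\arg\zeta=0$ and
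$\arg\zeta=\mp\theta/2$, and
$$\frac{\theta}{2}=\frac{\pi|\varepsilon|}{2m+4}<\frac{\pi}{2m+4}\quad
\mbox{for}\quad-1<\varepsilon<0.$$
By the Lemma, (\ref{bc}) is equivalent to $w(x)\to0$, $x\to\pm\infty$.
So Theorem 2 follows from Theorem 1.
\vspace{.1in}

\noindent
{\em Remark 1.} For integer $\varepsilon$ the coefficient in (\ref{in}) vanishes,
in agreement with Shin's theorem on reality of the spectrum.
\vspace{.1in}

\noindent
{\em Remark 2.} The proof shows why the transition happens at $\varepsilon=0$.
For $\varepsilon>0$ we have $\alpha<\pi/2$, and the computation near the positive
ray has to be done with $\alpha$ in place of $\beta$. The factor
$\sin((m+2)\beta)$ is then replaced by $\sin((m+2)\alpha)=\sin((M+1)\pi)=0$,
and this obstruction to large positive eigenvalues disappears.

\end{document}
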